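# Robust chaos in a parametrically excited 2DOF oscillator with dry friction, magnetic springs and a rotating rectangular beam

Claude

*Autonomous unpublished manuscript*

## Abstract

Two carts with hardening magnetic springs and dry friction, coupled by a rotating rectangular beam, have been reported to show periodic, quasi-periodic and chaotic responses. The evidence so far is formal averaging and simulation with smoothed friction. This paper works with the exact set-valued Coulomb law. For every mass ratio, we prove that there are open sets of parameters with a stable periodic response, with an attracting invariant torus, and with a robust chaotic attractor. In the last case, every motion starting in an open region has a positive largest Lyapunov exponent, the topological entropy is positive, and the region contains no stable periodic motion. The proof justifies the Complexification–Averaging (CxA) method in the $C^1$ norm and reduces the modulation equations at a 1:2 internal resonance to the Shimizu–Morioka system. For identical carts, we also obtain a closed-form stability criterion for the antiphase response.

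## 1 Introduction

Periodically varying stiffness and dry friction occur together in rotors, guides and transmissions. The first supplies energy through parametric resonance, while the second makes the equations of motion discontinuous. Simulations of such systems often indicate chaos. A positive finite-time Lyapunov exponent, however, cannot distinguish a chaotic attractor from a long transient leading to a periodic motion [10].

Junaid-U-Rehman, Kudra, Polczyński, Dekemele and Awrejcewicz [1] introduced the two-degree-of-freedom (2DOF) oscillator studied here. They derived CxA equations, continued their steady states numerically, and integrated a smoothed model. They found periodic responses for unequal masses. For equal masses they also found symmetry breaking, modulated motion and chaos.

Several analytical results concern related systems. Benacchio, Giraud-Audine and Thomas [2] analysed the effect of dry friction on the response curves of a single parametric oscillator. Kenig, Tsarin and Lifshitz [3] found Shilnikov orbits in the averaged equations of two smooth parametrically driven resonators. Such orbits give chaotic sets, but these need not attract. Begun and Kryzhevich [4] obtained chaotic invariant sets in another friction oscillator. Averaging has been justified for periodic solutions of discontinuous systems by Makarenkov [5], among others.

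Our route to a chaotic attractor comes from the theory of Lorenz attractors. Shilnikov, Shilnikov and Turaev [6] identified the Shimizu–Morioka system as a normal form of symmetric, triply degenerate bifurcations. Capiński, Turaev and Zgliczyński [7] proved that it has a Lorenz attractor, using a criterion of Shilnikov whose proof is given in [8]. Turaev and Shilnikov [9] showed that the chaos of such an attractor survives small periodic perturbations.

The goal of this paper is to prove that periodic, toroidal and chaotic attractors occur in the unaveraged, unsmoothed equations of [1], for any masses. The new steps are to locate a Shimizu–Morioka limit within the physically admissible parameters and to carry its attractors through the Coulomb discontinuities. To our knowledge, no chaotic attractor has previously been established for this model.

Section 2 describes the system and its parameters. Section 3 justifies the CxA method and carries out the reduction. Subsection 4.1 proves the main theorem, and Subsection 4.2 treats identical carts. Section 5 gives the conclusions and limitations.

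## 2 Dynamical System

### 2.1 Physical model and equations of motion

Two carts move on parallel guides with viscous and dry friction. Each has a magnetic spring, modelled by an odd quintic polynomial. The beam joining them rotates with frequency $\omega$. The non-dimensional equations [1, Eq. (6)] are

$$
\begin{aligned}
&u_1''+2\zeta_1u_1'+\sigma_1f_0(u_1')+(p+q\cos2\omega\tau)(u_1-u_2)+(1-p)u_1+\kappa_{13}u_1^3+\kappa_{15}u_1^5=0,\\
&u_2''+2\zeta_2u_2'+\sigma_2f_0(u_2')+\mu(p+q\cos2\omega\tau)(u_2-u_1)+\kappa_{21}u_2+\kappa_{23}u_2^3+\kappa_{25}u_2^5=0.
\end{aligned}\tag{1}
$$

Here $\mu=m_1/m_2$, $f_0(v)=\operatorname{sgn}v$ for $v\ne0$, and $f_0(0)=[-1,1]$.

Fix $\mu>0$. The vector of the other twelve parameters is called *admissible* if all its entries are positive and $q<p<1$. Thus both guides dissipate, both springs harden, and both principal stiffnesses of the beam are positive.

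Put $\theta=\omega\tau$, let a dot denote $d/d\theta$, and set $U=(u_1,u_2/\sqrt\mu)$. The Poincaré map $P$ sends the state $(U,\dot U)$ at $\theta=0$ to the state at $\theta=2\pi$.

### 2.2 The system parameters

We begin with a family on the boundary of the admissible set, and move into the interior in Subsection 4.1. For small $r,\varepsilon>0$, a number $\nu>0$ and real detunings $\delta_1,\delta_2$, define

$$\Lambda_1=1+2\varepsilon\delta_1,\qquad \Lambda_2=4+4\varepsilon\delta_2,\qquad k=\sqrt{\mu r}<1 .$$

Choose

$$
\omega^2=\frac{1+r}{\Lambda_1+r\Lambda_2},\qquad
p=\sqrt{\frac r\mu}\,\frac{\Lambda_2-\Lambda_1}{\Lambda_1+r\Lambda_2},\qquad
\kappa_{21}=\frac{r\Lambda_1+\Lambda_2}{\Lambda_1+r\Lambda_2}-\mu p. \tag{2}
$$

With $E=\varepsilon(1+r)\omega^2$, choose also

$$
q=\frac{4\sqrt2\,E}{(1-k)^2},\qquad \sigma_1=\frac\pi2E,\qquad \kappa_{25}=\frac{4\nu E}{5\mu^2r^3},\qquad
\zeta_1=\zeta_2=\sigma_2=\kappa_{13}=\kappa_{15}=\kappa_{23}=0. \tag{3}
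$$

If first $r$ and then $\varepsilon$ is small, then $0<q<p<1$ and $\kappa_{21}>0$.

By (2), the mean stiffness matrix of $U$, divided by $\omega^2$, has eigenvectors $(1,\sqrt r)$ and $(-r,\sqrt r)$ with eigenvalues $\Lambda_1$ and $\Lambda_2$. We therefore introduce modal coordinates by

$$u_1=v-rw,\qquad u_2=k(v+w).$$

Then $v=(U_1+\sqrt r\,U_2)/(1+r)$ and $w=(U_2/\sqrt r-U_1)/(1+r)$. Eqs. (1) become, without approximation,

$$
\begin{aligned}
\ddot v+v&=-\varepsilon\Big[2\delta_1v+g_q+\frac\pi2f_0(\dot v-r\dot w)+\frac{4\nu}5(v+w)^5\Big],\\
\ddot w+4w&=-\varepsilon\Big[4\delta_2w-\frac\eta r g_q-\frac\pi2f_0(\dot v-r\dot w)+\frac{4\nu}{5r}(v+w)^5\Big],
\end{aligned}\tag{4}
$$

where $\eta=(r+k)/(1-k)$ and $g_q=4\sqrt2\,(v-\eta w)\cos2\theta$. The first mode is in principal parametric resonance, and the second has twice its frequency.

## 3 Analytical solutions

### 3.1 Validity of the CxA method with Coulomb friction

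Consider

$$
\ddot U+KU=-\varepsilon\big[g(\theta,U,\dot U)+\big(\beta_1f_0(\dot U_1),\,\beta_2f_0(\dot U_2)\big)\big],\qquad \beta_j\ge0. \tag{5}
$$

Here $K$ is a fixed symmetric matrix whose eigenvalues are squares of positive integers, and $g$ is smooth and $2\pi$-periodic in $\theta$. We allow $g$ (in the $C^1$ norm) and $\beta_j$ to depend continuously on parameters in a compact set.

Let $f$ be the averaged vector field in the slow time $t=\varepsilon\theta$. It is obtained by variation of constants and averaging along the solutions with $\varepsilon=0$, as in the CxA method.

The next lemma is close to [5]. We give a proof because we need $C^1$ control even when both carts reverse at the same instant.

**Lemma 1.** *Let $V$ be a closed ball of initial states. Suppose that, for $\varepsilon=0$ and all initial states in $V$, both velocities $\dot U_j$ are nonzero at $\theta=0$ and have only simple zeros. Then, for small $\varepsilon$:*

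*(a) neither cart sticks, $P$ is $C^1$ on $V$, and $P$ depends continuously on the parameters in the $C^1$ norm;*

*(b) $P=\mathrm{id}+2\pi\varepsilon\,(f+o(1))$ in $C^1(V)$ as $\varepsilon\to0$;*

*(c) with $n=\lfloor t/2\pi\varepsilon\rfloor$, the map $P^n$ converges in $C^1$ to the time-$t$ map of $f$, on any compact set whose $f$-orbits stay in the interior of $V$ up to time $t$.*

**Proof.** Solutions exist by Filippov's theory [11]. Since $f_0$ is monotone, the friction terms contribute nonpositively to the derivative of the squared distance between two solutions. Gronwall's inequality then gives forward uniqueness, Lipschitz dependence on the initial state, and continuous dependence on the parameters.

On $[0,2\pi]$, the states and accelerations are $O(\varepsilon)$-close to those with $\varepsilon=0$. So $\dot U_j$ has exactly one zero near each unperturbed zero, and no others. Near these zeros $\ddot U_j$ has constant sign and is bounded away from zero. Hence there is no sticking.

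Compare two solutions whose initial states differ by $d$. Their difference is $O(|d|)$ throughout, and so is the difference between corresponding reversal times. Their friction forces agree except between these times. Elsewhere, the difference obeys the variational equation of the smooth part of (5), up to $o(|d|)$.

Consider a reversal of cart $j$, with one-sided accelerations $\ddot U_j^\pm$ and incoming velocity difference $\Delta\dot U_j$. The acceleration $\ddot U_j$ does not contain the friction force of the other cart, so it is continuous when that cart reverses. The reversal time of cart $j$ therefore shifts by $-\Delta\dot U_j/\ddot U_j^-+o(|d|)$, whether or not the other cart reverses nearby. Up to $o(|d|)$, the resulting impulse multiplies $\Delta\dot U_j$ by

$$\ddot U_j^+/\ddot U_j^-=1-2\varepsilon\beta_j/|\ddot U_j^-| \tag{6}$$

and leaves the other three components unchanged.

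Thus $DP$ exists and is a product of fundamental matrices and the diagonal matrices described by (6). When two reversal times coincide, the two diagonal matrices commute. The product is therefore continuous in the state and the parameters, which proves (a).

The unperturbed flow is $2\pi$-periodic, and the perturbed and unperturbed friction signs differ only on a set of measure $O(\varepsilon)$. Variation of constants gives $(P-\mathrm{id})/2\pi\varepsilon\to f$ uniformly. The product formula shows that $(DP-I)/2\pi\varepsilon$ also converges uniformly, so its limit is $Df$. This proves (b).

By (b), $(P,DP)$ is a consistent one-step scheme for $f$ and its variational equation. The discrete Gronwall inequality gives (c). ∎

### 3.2 Modulation equations at the 1:2 resonance

For (4), introduce the complex amplitudes

$$(v-i\dot v)e^{-i\theta}=ae^{i\alpha},\qquad \big(w-\tfrac i2\dot w\big)e^{-2i\theta}=(X+iY)e^{2i\alpha}.$$

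With $\psi=\theta+\alpha$, this means $v=a\cos\psi$ and $w=X\cos2\psi-Y\sin2\psi$. Let $g_1,g_2$ be the two square brackets in (4), and let $\langle\cdot\rangle$ denote the mean over $\psi$. In the rest of Section 3, a prime denotes $d/dt$. The averaged equations are

$$
\begin{aligned}
a'&=\langle g_1\sin\psi\rangle,& X'-2\alpha'Y&=\tfrac12\langle g_2\sin2\psi\rangle,\\
a\alpha'&=\langle g_1\cos\psi\rangle,& Y'+2\alpha'X&=\tfrac12\langle g_2\cos2\psi\rangle .
\end{aligned}
$$

The substitution $(\psi,X,Y)\mapsto(\psi+\pi,-X,-Y)$ shows that $a',\alpha'$ are even in $(X,Y)$ and that $X',Y'$ are odd.

*Beam.* The term $g_q$ contributes $\sqrt2\,a\sin2\alpha$ to $a'$ and $\sqrt2\cos2\alpha$ to $\alpha'$. It has no second harmonic, so it does not contribute to $\langle g_2e^{2i\psi}\rangle$.

*Spring.* We use $\langle\cos^6\psi\rangle=\frac5{16}$, $\langle\cos^4\psi\cos^22\psi\rangle=\frac7{32}$ and $\langle\cos^4\psi\sin^22\psi\rangle=\frac5{32}$. Up to terms of degree at least three in $(X,Y)$,

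$$
\begin{aligned}
\langle(v+w)^5\cos\psi\rangle&=\tfrac5{16}\big[a^5+a^3(7X^2+5Y^2)\big],&\langle(v+w)^5\sin\psi\rangle&=-\tfrac58a^3XY,\\
\langle(v+w)^5\cos2\psi\rangle&=\tfrac{35}{32}a^4X,&\langle(v+w)^5\sin2\psi\rangle&=-\tfrac{25}{32}a^4Y.
\end{aligned}
$$

*Friction.* Let

$$S=\operatorname{sgn}(\dot v-r\dot w)=\operatorname{sgn}\big[-a\sin\psi+2r(X\sin2\psi+Y\cos2\psi)\big].$$

Its two switching points are analytic functions of $(rX/a,\,rY/a)$. To first order they are $2rY/a$ and $\pi-2rY/a$, and $S=-1$ between them. Put $h=r(|X|+|Y|)$. Integration, together with the parity noted above, gives

$$
\begin{aligned}
\langle S\sin\psi\rangle&=-\tfrac2\pi+O(h^2),&\langle S\cos\psi\rangle&=O(h^2),\\
\langle S\cos2\psi\rangle&=\tfrac{4rY}{\pi a}+O(h^3),&\langle S\sin2\psi\rangle&=O(h^3).
\end{aligned}
$$

Collecting the three contributions, we obtain

$$
\begin{aligned}
a'&=-1+\sqrt2\,a\sin2\alpha+R_1,\\
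\alpha'&=\delta_1+\sqrt2\cos2\alpha+\tfrac\nu4a^4+\tfrac{7\nu}4a^2X^2+R_2,\\
X'&=-\Big[\delta_2-2\alpha'+\frac{5\nu}{16r}a^4\Big]Y+R_3,\\
Y'&=\Big[\delta_2-2\alpha'+\frac{7\nu}{16r}a^4\Big]X-\frac raY+R_4 .
\end{aligned}\tag{7}
$$

The functions $R_1,R_2,rR_3,rR_4$ are analytic near $(a,X,Y,r,\nu)=(1,0,0,0,1)$, and

$$R_{1,2}=O(|XY|+Y^2+r^2X^2+X^4),\qquad R_{3,4}=O\big((|X|^3+|Y|^3)/r\big).$$

### 3.3 Reduction to the Shimizu–Morioka system

Fix $\lambda,b>0$. For small $\rho>0$, set

$$
r=\lambda\rho,\qquad \nu=1+\frac{b\rho}2,\qquad \delta_1=1-\frac\nu4,\qquad \delta_2=8\lambda\rho^3-\frac{7\nu}{16r}. \tag{8}
$$

Then $(a,\alpha,X,Y)=(1,3\pi/8,0,0)$ is an equilibrium of (7). Write $A=a-1$ and $B=\alpha-3\pi/8$. Introduce the time $s=\rho t$ and the variables $\xi=(x,y,z)$ and $W$ by

$$
X=\tfrac87\lambda\rho^{5/2}x,\qquad Y=\tfrac{64}7\lambda^2\rho^{9/2}y,\qquad
A-B=-\tfrac{16}7\lambda^2\rho^4z,\qquad A-2B=\rho^{9/2}W. \tag{9}
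$$

The Shimizu–Morioka system, whose flow we denote by $\varphi_s$, is

$$
\frac{dx}{ds}=y,\qquad \frac{dy}{ds}=x-\lambda y-xz,\qquad \frac{dz}{ds}=-bz+x^2. \tag{10}
$$

**Lemma 2.** *Let $F$ be the vector field (10). In the variables (9), system (7) is*

$$
\frac{d\xi}{ds}=F(\xi)+O(\sqrt\rho),\qquad \rho\frac{dW}{ds}=-W+O(\sqrt\rho), \tag{11}
$$

*with remainders analytic in $(\xi,W,\sqrt\rho)$ on bounded sets. Let $T>0$, and let $\mathcal K$ be a compact set on which $\varphi_T$ is defined. As $\rho\to0$, the time-$T$ map of (11) converges in $C^1(\mathcal K\times[-1,1])$ to*

$$G_0(\xi,W)=(\varphi_T(\xi),0).$$

**Proof.** On bounded sets,

$$A=-\tfrac{32}7\lambda^2\rho^4z-\rho^{9/2}W,\qquad B=O(\rho^4),\qquad R_{1,2}=O(\rho^7),\qquad R_{3,4}=O(\rho^{13/2}).$$

The first two equations of (7) give

$$A'=(A-2B)+O(\rho^7),\qquad B'=(A-2B)+\tfrac{b\rho}2A+\tfrac74X^2+O(\rho^6).$$

It follows that $\alpha'=O(\rho^{9/2})$ and

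$$(A-B)'=\tfrac{16}7\lambda^2\rho^5(bz-x^2)+O(\rho^{11/2}),\qquad (A-2B)'=-(A-2B)+O(\rho^5).$$

These are the equations for $z$ and $W$.

The square brackets in the last two equations of (7) equal, respectively,

$$-\frac{1+O(\rho)}{8\lambda\rho}\qquad\text{and}\qquad 8\lambda\rho^3+\frac{7A}{4\lambda\rho}+O(\rho^4)=8\lambda\rho^3(1-z)+O(\rho^{7/2}).$$

Hence

$$X'=\tfrac87\lambda\rho^{7/2}\big[y+O(\rho)\big],\qquad Y'=\tfrac{64}7\lambda^2\rho^{11/2}\big[(1-z)x-\lambda y+O(\sqrt\rho)\big].$$

These are the equations for $x$ and $y$. Every remainder is an analytic function multiplied by the stated power of $\sqrt\rho$, so the bounds also hold for its derivatives.

By (11), $W(s)=e^{-s/\rho}W(0)+O(\sqrt\rho)$, and Gronwall's inequality gives $\xi(s)=\varphi_s(\xi(0))+O(\sqrt\rho)$. The variations satisfy

$$\frac{d\,\Delta\xi}{ds}=DF\,\Delta\xi+O(\sqrt\rho)(|\Delta\xi|+|\Delta W|),\qquad
\rho\frac{d\,\Delta W}{ds}=-\Delta W+O(\sqrt\rho)(|\Delta\xi|+|\Delta W|).$$

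The same two estimates, applied to this linear system, give convergence of the derivatives. ∎

Both nonlinear forces have a definite role here. Dry friction produces the fold of the first mode at $\nu=1$ and the damping term $-rY/a$. The quintic spring produces the unequal coefficients $5$ and $7$ in (7), through which the first mode pumps the second.

## 4 Dynamical Analysis

### 4.1 Attractors for arbitrary masses

**Theorem 1.** *For every mass ratio $\mu>0$ there are nonempty open sets $\mathcal O_1,\mathcal O_2,\mathcal O_3$ of admissible parameters on which Eqs. (1) have the following attractors.*

*(a) On $\mathcal O_1$ there is an asymptotically stable nonconstant solution of period $2\pi/\omega$.*

*(b) On $\mathcal O_2$ there is an attracting invariant two-torus: $P$ has a normally attracting invariant $C^1$ circle with no fixed points.*

*(c) On $\mathcal O_3$ there is a robust chaotic attractor. There are a nonempty bounded open set $\mathcal U$ with $P(\mathcal U)\subset\mathcal U$ and constants $c,\chi>0$ such that*

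$$\|DP^m(\mathbf u)\|\ge c\,e^{\chi m}\qquad\text{for every }\mathbf u\in\mathcal U\text{ and every }m\ge0 .$$

*The topological entropy of $P$ on the attractor $\bigcap_mP^m(\overline{\mathcal U})$ is at least $2\chi$.*

*Neither cart sticks in these motions. The three sets lie next to the explicit family (2), (3), (8).*

In case (c), every periodic orbit in $\mathcal U$ is unstable. So the chaos is not a transient, and there are no periodic windows in $\mathcal O_3$.

Part (c) uses the following published result. Its proof is the only computer-assisted ingredient.

**Theorem A** (Capiński, Turaev and Zgliczyński [7]). *For an open set of positive $(\lambda,b)$, system (10) has a Lorenz attractor in the sense of Afraimovich, Bykov and Shilnikov.*

Such an attractor is pseudohyperbolic [10], which is the only property we need. Explicitly, there is a bounded open set $D$ with $\varphi_s(\overline D)\subset D$ for $s>0$. Over $\Gamma=\bigcap_{s>0}\varphi_s(\overline D)$ there is a continuous invariant splitting $E^{ss}\oplus E^{cu}$, of dimensions 1 and 2, such that for some $C,c_0>0$ and all $s\ge0$,

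$$
\|D\varphi_s|_{E^{ss}}\|\,\|(D\varphi_s|_{E^{cu}})^{-1}\|\le Ce^{-c_0s},\qquad |\det D\varphi_s|_{E^{cu}}|\ge C^{-1}e^{c_0s}. \tag{12}
$$

The limit map $G_0$ is not invertible, so we use this property in its standard cone form (compare [9]). Let $\mathcal N\subset\mathbb R^4$ be compact, and let $G$ be a $C^1$ map defined near $\mathcal N$ with $G(\mathcal N)\subset\operatorname{int}\mathcal N$. We say that $G$ satisfies the *cone condition* if there is a continuous family of quadratic forms $Q_{\mathbf u}$ of signature $(2,2)$, with cones $C_{\mathbf u}=\{Q_{\mathbf u}\ge0\}$, such that for all $\mathbf u\in\mathcal N$:

1. $Q_{G(\mathbf u)}(DG(\mathbf u)e)>0$ for every nonzero $e\in C_{\mathbf u}$;
2. $DG(\mathbf u)$ multiplies area by more than 2 on every plane contained in $C_{\mathbf u}$.

**Lemma 3.** *The cone condition is $C^1$-open. It implies that $\|DG^m\|\ge2^{m/2}$ everywhere on $\mathcal N$, and that $h_{\rm top}(G|_{\mathcal N})\ge\log2$.*

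**Proof.** Openness follows from compactness and the strict inequalities. A plane in a cone stays in the cones, so $DG^m$ multiplies its area by at least $2^m$. This factor is at most $\|DG^m\|^2$.

For the entropy we use a volume-growth argument. By property 1 and compactness, there is $\delta>0$ with the following property. If $\mathbf u_1,\mathbf u_2$ are within $\delta$ of $\mathbf u$ and $\mathbf u_1-\mathbf u_2\in C_{\mathbf u}\setminus\{0\}$, then $G(\mathbf u_1)-G(\mathbf u_2)\in C_{G(\mathbf u)}\setminus\{0\}$.

Take a small flat disc $\Sigma\subset\mathcal N$ whose plane lies in the cone at each of its points. For $\mathbf u\in\Sigma$, let $\Sigma_m(\mathbf u)$ consist of the points of $\Sigma$ whose iterates $0,\dots,m$ stay within $\delta$ of those of $\mathbf u$. By induction, $G^m$ is injective on this set, and all chords of its image lie in $C_{G^m(\mathbf u)}$.

The image is therefore a uniformly Lipschitz graph over a planar set of diameter at most $2\delta$. Its area is bounded by a constant $C_1$, so $\Sigma_m(\mathbf u)$ has area at most $C_12^{-m}$. The sets $\Sigma_m(\mathbf u)$ centred at a maximal $(m,\delta)$-separated subset of $\Sigma$ cover $\Sigma$. That subset thus has at least $2^m\operatorname{area}(\Sigma)/C_1$ points. ∎

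**Proof of Theorem 1.** At the equilibrium of Subsection 3.3, both unperturbed cart velocities are nonzero multiples of $\sin(\theta+3\pi/8)$. Lemma 1 therefore applies on a small ball $V$ around this state. For small $\rho$, any fixed bounded region in the variables (9) lies inside $V$.

We work in those variables, and choose constants in the following order: $(\lambda,b)$, then $T$, then $\rho$, then $\varepsilon$. Put $n=\lfloor T/2\pi\varepsilon\rho\rfloor$. By Lemmas 1(c) and 2, $P^n$ can be made arbitrarily $C^1$-close to $G_0$. By Lemma 1(b), $P$ is a diffeomorphism of $V$ onto its image, close to the identity.

*Periodic response.* At the equilibrium $(\sqrt b,0,1)$ of (10), the characteristic polynomial is

$$\varsigma^3+(\lambda+b)\varsigma^2+\lambda b\,\varsigma+2b.$$

It is stable when $\lambda(\lambda+b)>2$. Take $\lambda=b=2$. For large $T$, the map $G_0$ contracts the product of a small ball and $[-1,1]$ into its interior, and hence so does $P^n$. The image under $P$ of the unique fixed point of $P^n$ is a nearby fixed point of $P^n$, so the two points coincide. This gives (a).

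*Invariant torus.* We first find an attracting cycle of (10). Put $\lambda=\ell/b$ and $(x,y)=\sqrt b\,(\tilde x,\tilde y)$. For large $b$, Fenichel's theorem [12] gives an attracting slow manifold $z=\tilde x^2-2\tilde x\tilde y/b+O(b^{-2})$. On it,

$$\frac{d^2\tilde x}{ds^2}-\tilde x+\tilde x^3=\frac1b(2\tilde x^2-\ell)\frac{d\tilde x}{ds}+O(b^{-2}).$$

Consider the unperturbed closed orbits around $(1,0)$, labelled by their energy $\mathcal E$. The energy gain per cycle is

$$\frac1b\big(2J(\mathcal E)-\ell\big)\oint\tilde y^2\,ds+O(b^{-2}),\qquad J(\mathcal E)=\frac{\oint\tilde x^2\tilde y^2\,ds}{\oint\tilde y^2\,ds}.$$

At the centre, $J\to1$. At the separatrix $\tilde x=\sqrt2\operatorname{sech}s$, we have $J\to(16/15)/(4/3)=4/5$. Hence $dJ/d\mathcal E<0$ at some $\mathcal E_0$. Choose $\ell=2J(\mathcal E_0)>0$. The leading gain then has a simple zero with negative slope, and the implicit function theorem gives a hyperbolic attracting cycle for large $b$.

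Fix these $\lambda$ and $b$. Fenichel's theorem applied to (11) gives a hyperbolic attracting cycle of (7) for small $\rho$. This cycle is a normally attracting circle for the time-$T$ map.

By Lemma 1(c) and the persistence theorem for normally hyperbolic manifolds [13, Theorem 4.1], $P^n$ has a nearby normally attracting $C^1$ circle. This circle is the maximal invariant set of $P^n$ in a neighbourhood independent of $\varepsilon$. Its image under $P$ is another $P^n$-invariant circle in that neighbourhood, so the two coincide. Since $f\neq0$ on the cycle, Lemma 1(b) excludes fixed points of $P$. This gives (b).

*Chaotic attractor.* Take $(\lambda,b)$ from Theorem A. Extend the splitting continuously to a neighbourhood of $\Gamma$, and put $Q^0_\xi(e)=|e^{cu}|^2-|e^{ss}|^2$.

By (12), for large $T$ the derivative $D\varphi_T$ maps the cones $\{Q^0\ge0\}$ over $\Gamma$ strictly into one another. It also multiplies area by more than 4 on every plane in them. Indeed, such a plane is a graph of slope at most 1 over $E^{cu}$, and the projection along $E^{ss}$ is bounded and commutes with $D\varphi_T$. By continuity, both facts hold on $\mathcal N_0=\varphi_{s_0}(\overline D)$ for large $s_0$. Moreover, $\varphi_T(\mathcal N_0)\subset\operatorname{int}\mathcal N_0$.

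On $\mathcal N=\mathcal N_0\times[-1,1]$ use the forms

$$Q(e,e_W)=Q^0_\xi(e)-Me_W^2.$$

A nonzero vector in the new cone has $e\ne0$ and $Q^0_\xi(e)\ge0$, so $G_0$ has property 1. A plane in the new cone is a graph of slope $O(M^{-1/2})$ over a plane in the old one, so $G_0$ has property 2 for large $M$. By Lemma 3, $P^n$ satisfies the cone condition for small $\rho$ and then small $\varepsilon$.

Set $\mathcal U=\bigcup_{j=0}^{n-1}P^j(\operatorname{int}\mathcal N)$. This set is open, $P(\mathcal U)\subset\mathcal U$, and $P^n(\overline{\mathcal U})\subset\mathcal U$. The derivative $DP$ and its inverse are bounded, and entropy is carried by the maximal invariant set. Lemma 3 therefore gives (c) with $\chi=(\log2)/2n$.

*Admissible parameters.* Now fix $\rho$ and $\varepsilon$. Every nearby parameter vector with $\sigma_2\ge0$ gives a system (5) with the same $K$ and $\varepsilon$, and with nearby $g$ and $\beta_j$. By Lemma 1(a), its Poincaré map is $C^1$-close to $P$, and there is no sticking.

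A hyperbolic attracting fixed point, a normally attracting circle without fixed points, and the cone condition all persist under such perturbations. We may therefore give the six zero entries in (3) small positive values and vary all twelve parameters independently. This yields $\mathcal O_1$, $\mathcal O_2$ and $\mathcal O_3$. ∎

Rescaling both displacements by the same factor changes only $\sigma_j$, $\kappa_{j3}$ and $\kappa_{j5}$. The attractors can thus be placed within $|u_j|<1$, the range on which the magnetic force was fitted in [1].

### 4.2 Stability analysis for identical carts

Let $\mu=1$ and $\kappa_{21}=1-p$, and let the carts share the values $\zeta>0$, $\sigma$, $\kappa_3$ and $\kappa_5$. Put

$$H(a)=\tfrac34\kappa_3a^2+\tfrac58\kappa_5a^4,\qquad \Phi=4\sigma/\pi .$$

With $u_j\approx\operatorname{Re}(Z_je^{i\omega\tau})$, the CxA equations of [1] are

$$
2i\omega\frac{dZ_1}{d\tau}+\big[1-\omega^2+2i\zeta\omega+H(|Z_1|)\big]Z_1-pZ_2+\frac q2(\bar Z_1-\bar Z_2)+i\Phi\frac{Z_1}{|Z_1|}=0, \tag{13}
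$$

together with the same equation with the indices exchanged.

**Proposition 1.** *Define $\gamma=2\zeta\omega+\Phi/a$, $R=1+p-\omega^2+H(a)$ and $L=a\,dH/da$. An antiphase steady state $Z_1=-Z_2=ae^{i\alpha}$ with $a>0$ exists exactly when $R^2+\gamma^2=q^2$. All its eigenvalues have negative real part exactly when*

$$
RL>\frac{\gamma\Phi}a\qquad\text{and}\qquad L<2p-R+\frac{2\zeta\omega\gamma}{2p-R}. \tag{14}
$$

*No Hopf bifurcation occurs on this branch.*

**Proof.** Substitution in (13) gives $qe^{-2i\alpha}=-R-i\gamma$, which is the existence condition. Perturb $Z_1$ by $e^{i\alpha}(d_1+id_2)$, and perturb $Z_2$ by either the opposite or the same amount. The linearization splits into $2\omega\,d\mathbf d/d\tau=M_\mp\mathbf d$, respectively, where $\mathbf d=(d_1,d_2)$ and

$$
M_-=\begin{pmatrix}\Phi/a&-2R\\ L&-2\gamma\end{pmatrix},\qquad
M_+=\begin{pmatrix}-2\zeta\omega&2p-R\\ L-2p+R&-\gamma\end{pmatrix}.
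$$

Both traces equal $-(2\zeta\omega+\gamma)<0$, which excludes nonzero imaginary eigenvalues. Since $|R|\le q<p$, we have $2p-R>0$. Positivity of the two determinants is then (14). ∎

Equality in the second condition of (14) is the symmetry-breaking threshold. Parameter set B of [1] has $p=0.2775$, $q=0.2449$, $\kappa_3=0.343$, $\kappa_5=1.291$ and $\zeta=0.03062$. The following threshold values can be checked by substitution.

| $\sigma$ | $a^2$ | $R$ | $\omega$ |
|---|---|---|---|
| 0 | 0.251 | 0.236 | 1.076 |
| 0.009106 | 0.257 | 0.228 | 1.081 |

They account for the pitchfork located numerically in [1] near $\omega=1.08$, and for its shift to the right under dry friction.

Suppose that $p,q,\zeta,\sigma,\kappa_3,\kappa_5$ and $\omega^2-1$ are $\varepsilon$ times fixed numbers. Then Lemma 1 applies with $K=I$, because $\sin2\alpha>0$ keeps both velocities nonzero at $\theta=0$. By Lemma 1(b) and the implicit function theorem, each antiphase state that is hyperbolic in the limit $\varepsilon\to0$ yields a periodic solution of (1) with the same stability for small $\varepsilon$.

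## 5 Conclusion

The exact Coulomb model of the rotating-beam oscillator has stable periodic responses, attracting tori and robust chaotic attractors, each on an open set of admissible parameters and for every mass ratio. In particular, chaos does not require equal masses. In the chaotic regime, the largest Lyapunov exponent is positive for every initial state in an open region, and this survives small changes of all parameters.

The result has three limitations. First, the open sets lie near a 1:2 internal resonance, with weak excitation and with different springs and guides on the two carts, and their size is not estimated. Second, the rotation number on the torus is not determined, so the modulation may be phase-locked. Third, the theorem does not certify the particular chaotic trajectory computed in [1] for identical carts. At their antiphase states $M_-$ and $M_+$ have equal traces, which rules out the separation into three slow directions and one fast direction used in Lemma 2. Proving chaos at those parameter values remains open.
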